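\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Isom}{\operatorname{Isom}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Folding and commensurability of Coxeter polyhedra]{Folding and commensurability of compact Coxeter polyhedra in $\HH^4$ and $\HH^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Bogachev, Douba and Raimbault that the compact Coxeter polyhedra in $\HH^4$, and those in $\HH^5$, fall into infinitely many commensurability classes. It rests on the observation that Galois conjugation folds Makarov's garlands along their seams.
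\end{abstract}

\maketitle

\section{Introduction}

Compact Coxeter polyhedra in hyperbolic space $\HH^d$ become scarce as $d$ grows: by a theorem of Vinberg \cite{Vin84}, there are none for $d\geq 30$. For $d\leq 6$, on the other hand, Allcock \cite{All} obtained infinitely many by repeated doubling. Doubling only replaces a reflection group by a subgroup of finite index, so it is natural to count polyhedra up to commensurability. Two of them are called \emph{commensurable} if their reflection groups, after conjugating one in $\Isom(\HH^d)$, share a subgroup of finite index.

In dimensions $4$ and $5$, Makarov \cite{Mak} built infinite families by stringing together two kinds of blocks into \emph{garlands}. Confirming a suggestion of Felikson and Tumarkin \cite{FT}, Bogachev, Douba and Raimbault \cite{BDR} used these garlands to prove the following.

\begin{theo}\label{main}
For $d=4$ and for $d=5$, the compact Coxeter polyhedra in $\HH^d$ form infinitely many commensurability classes.
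\end{theo}

Their proof shows that the blocks are quasi-arithmetic and have different ambient groups. In dimension $4$ the latter fact, first established by Dotti \cite{Dotti}, is checked by a machine computation of Hasse invariants. A rigidity statement for quasi-arithmetic lattices and a Zariski-density lemma of Raimbault \cite{Rai}, both in the spirit of Gromov and Piatetski-Shapiro \cite{GPS}, then prevent blocks of different kinds from overlapping in a common cover. Guo, Ma, Zang and Zheng \cite{GMZZ} have recently adapted this method to noncompact polyhedra.

The purpose of this note is to give a proof that needs no algebraic groups, no Zariski density and no classification of quadratic forms. The reflection group of a garland is defined over a quadratic extension of $k=\QQ(\sqrt5)$. We observe that the Galois involution of this extension acts geometrically, by folding $\HH^d$ along the hyperplanes where blocks of different kinds meet. By the triangle inequality, folding shortens exactly those closed geodesics that cross a fold. The folds can therefore be located by asking which traces lie in $k$, and the answer does not change in a subgroup of finite index. The largest distance from a point to the folds is then a commensurability invariant, and it takes arbitrarily large values. The only arithmetic needed is that $5$ and $11$ are not squares.

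The other two theorems of \cite{BDR} also follow quickly, in the following form.

\begin{theo}\label{count}
There is a constant $c>1$ such that, for all large $V$, the compact Coxeter polyhedra in $\HH^4$ of volume at most $V$ represent at least $c^V$ commensurability classes.
\end{theo}

\begin{theo}\label{nonqa}
Theorems \ref{main} and \ref{count} remain true if only polyhedra that are not quasi-arithmetic are counted.
\end{theo}

Several ingredients are borrowed. The polyhedra are Makarov's. The plan of showing that a commensurability respects the decomposition into pieces is that of \cite{Rai} and \cite{BDR}. The quadratic extension is the one that Mila \cite{Mila} identified as the trace field of a gluing. The shortening of geodesics under folding is familiar for surfaces; see Gu\'eritaud, Kassel and Wolff \cite{GKW}. What is new, to our knowledge, is the use of the Galois involution as a folding to tell commensurability classes apart.

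\subsection*{Structure of the paper}
Section \ref{galois} sets up the Galois conjugation, and Section \ref{blocks} describes the blocks. Section \ref{comm} contains the folding argument. The proof of Theorem \ref{main} is complete at the end of Section \ref{proofmain}, and the last two subsections deduce Theorems \ref{count} and \ref{nonqa}.

\section{Galois conjugation of reflection groups}\label{galois}

\subsection{Definitions}

We use the hyperboloid model $\HH^d\subset\RR^{d,1}$. Isometries are the elements of $\mathrm{O}(d,1)$ that preserve $\HH^d$, so each has a trace. Let $\ell(g)=\inf_x\dist(x,gx)$. If $\ell(g)>0$, then $g$ is loxodromic and has simple eigenvalues $\exp(\pm\ell(g))$. All other eigenvalues of an isometry have modulus $1$. Hence
\begin{equation}\label{growth}
\tr g^n=\exp(n\ell(g))+O(1)\qquad(n\to\infty).
\end{equation}

If $v$ is a unit normal to a hyperplane, then $(x,v)$ is the hyperbolic sine of the signed distance from $x\in\HH^d$ to that hyperplane. Two hyperplanes with unit normals $v,v'$ are at positive distance if and only if $|(v,v')|>1$. A geodesic \emph{crosses} a hyperplane if it has points strictly on both sides of it.

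For a Coxeter polyhedron $P$, let $\Gamma_P$ be the group generated by the reflections in its facets. Recall \cite{Vin85} that the translates $\gamma P$, $\gamma\in\Gamma_P$, tile $\HH^d$, that the quotient map $\HH^d\to P$ is $1$-Lipschitz, and that the stabilizer of $x\in P$ is generated by the reflections in the facets containing $x$.

\subsection{Conjugating a pair of polyhedra}

Fix a hyperplane $H$ with unit normal $e_0$, and let $r$ be the reflection in $H$. Let $k\subset\RR$ be a field, let $e_1,\dots,e_d$ be a basis of $e_0^\perp$ whose inner products lie in $k$, and put $W=ke_1+\dots+ke_d$. Consider two Coxeter polyhedra $P_1,P_2$ with the following property.

\begin{assumption}\label{assume}
There are $t_1,t_2>0$ with $t_1^2,t_2^2\in k$ and $t_1/t_2\notin k$ such that every facet of $P_i$ has a normal vector in $V_i=W\oplus k\,t_ie_0$.
\end{assumption}

Let $\sigma$ be the nontrivial automorphism of $K=k(t_1/t_2)$ over $k$, and let $G$ be the group generated by $\Gamma_{P_1}$ and $\Gamma_{P_2}$. Put $r_1=r$ and $r_2=\mathrm{Id}$.

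\begin{lem}\label{conj}
The elements of $G$ have traces in $K$, and there is a homomorphism $g\mapsto g^\sigma$ from $G$ to $\Isom(\HH^d)$ such that
\[
\tr g^\sigma=\sigma(\tr g)\quad\text{for }g\in G,
\qquad
g^\sigma=r_i\,g\,r_i\quad\text{for }g\in\Gamma_{P_i}.
\]
\end{lem}

\begin{proof}
Work in the basis $e_1,\dots,e_d,t_2e_0$, in which the Lorentzian form has coefficients in $k$. A vector $v\in V_i$ has coordinates in $K$. Since $\sigma(t_1/t_2)=-t_1/t_2$, applying $\sigma$ to them gives $r_iv$. So the reflection $s$ with normal $v$ has entries in $K$, and applying $\sigma$ to these entries gives the reflection with normal $r_iv$, which is $r_isr_i$. We may therefore define $g^\sigma$ by applying $\sigma$ to the entries of $g$.
\end{proof}

\section{Makarov's polyhedra}\label{blocks}

\subsection{Description}

Write $[n_1,n_2,\dots]$ for the linear Coxeter diagram with labels $n_1,n_2,\dots$. We use the following diagrams.
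\[
\begin{array}{c|ccc}
 & R & S_1 & S_2\\ \hline
d=4 & [3,5,3] & [3,5,3,5] & [3,5,3,4]\\
d=5 & [5,3,3,3] & [5,3,3,3,3] & [5,3,3,3,4]
\end{array}
\]
The first is the diagram of a compact simplex $R\subset H\cong\HH^{d-1}$. Let $e_1,\dots,e_d\in e_0^\perp$ be its outward unit normals, in the order of the diagram. Their inner products lie in $k=\QQ(\sqrt5)$.

Define $w\in W$ by $(w,e_j)=0$ for $1\leq j<d$ and $(w,e_d)=-1$. It is a positive multiple of a vertex of $R$, so $(w,w)<0$. With $m_i$ the last label of $S_i$, put
\begin{equation}\label{ti}
t_i=\sqrt{\sec^2(\pi/m_i)-(w,w)},\qquad u_1=w+t_1e_0,\qquad u_2=w-t_2e_0 .
\end{equation}
Then $(u_i,u_i)=\sec^2(\pi/m_i)$, so $e_1,\dots,e_d,u_i$ are the outward normals of a projective simplex with diagram $S_i$.

Deleting the last node of $S_i$ leaves the diagram of $R$. For $d=4$, deleting the first node leaves $[5,3,m_i]$, also the diagram of a compact hyperbolic simplex. The vertices corresponding to these subdiagrams are hyperideal. All other proper subdiagrams are elliptic, so the other vertices lie in $\HH^d$. Cutting off the hyperideal vertices by their polar hyperplanes gives a compact Coxeter polyhedron $P_i$, in which the new facets are disjoint and orthogonal to their neighbors (\cite{Mak}; see \cite[\S5.4]{Vin85}). One new facet is $R$ itself. By the choice of signs in \eqref{ti}, the facets normal to $u_1$ and $u_2$ lie strictly on opposite sides of $H$, so $P_1\cap P_2=R$.

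For $d=4$, let $F_i$ be the other new facet of $P_i$. For $d=5$, let $F_2$ be the facet of $P_2$ normal to $u_2$; there is no $F_1$ in this case. Each $F_i$ is disjoint from $R$ and meets its neighbors at angles $\pi/2$ or $\pi/4$.

The vectors $t_ie_0,e_1,\dots,e_d,u_i$ lie in $V_i$. For $d=4$, the normal to $F_i$ is determined by being orthogonal to $e_2,e_3,e_4,u_i$, so it too can be taken in $V_i$. To verify Assumption \ref{assume}, it remains to see that $t_1/t_2\notin k$.

The number $(w,w)$ is the last diagonal entry of the inverse of the Gram matrix of $e_1,\dots,e_d$. It thus equals $2D_{d-1}/D_d$, where $D_j$ is the $j$th leading principal minor of twice that Gram matrix. If $n_j$ is the $j$th label of $R$, then
\[
D_0=1,\qquad D_1=2,\qquad D_{j+1}=2D_j-4\cos^2(\pi/n_j)D_{j-1}.
\]

\subsection{Dimension four}

Here $D_2=3$, $D_3=3-\sqrt5$ and $D_4=3-2\sqrt5$. Since $\sec^2(\pi/5)=6-2\sqrt5=(\sqrt5-1)^2$, we get
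\[
t_1^2=\frac{2(\sqrt5-1)^3}{2\sqrt5-3},\qquad t_2^2=\frac{2\sqrt5}{2\sqrt5-3}.
\]
The norm of $(t_1/t_2)^2$ from $k$ to $\QQ$ is $64/5$. This is not a rational square, so $t_1/t_2\notin k$.

\subsection{Dimension five}

Let $a=2\cos(\pi/5)$, so that $a^2=a+1$. Then $D_2,\dots,D_5$ are $3-a$, $4-2a$, $5-3a$, $6-4a$, and $(w,w)=1-a$. Hence
\[
t_1^2=3+a,\qquad t_2^2=1+a .
\]
The norm of $(t_1/t_2)^2$ is $11$, and again $t_1/t_2\notin k$.

\section{Garlands and commensurability}\label{comm}

\subsection{Garlands}

A \emph{block of type $i$} is a polyhedron $gP_i$, with $g\in G$. We form chains of blocks in which $gP_i$ is followed either
\begin{itemize}
\item by its mirror image $gsP_i$, where $s$ is the reflection in $R$ or in $F_i$, or
\item by the block $gP_{3-i}$, in which case their common facet $gR$ is called a \emph{seam}.
\end{itemize}
No block may use the same facet for both of its neighbors. A \emph{garland} is the union $L$ of a finite such chain with at least one seam. The two gluing facets of a block are disjoint, and the dihedral angles along a gluing facet add up to $\pi$ or $\pi/2$. So $L$ is a compact Coxeter polyhedron, and $\Gamma=\Gamma_L$ is a subgroup of $G$. The seams cut $L$ into \emph{runs}, each made of blocks of a single type.

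Let $\Sigma$ be the union of the $\Gamma$-translates of the seams. If $x$ lies in a seam, then the facets of $L$ through $x$ are orthogonal to that seam, so the stabilizer of $x$ preserves the hyperplane spanned by the seam. Thus $\Sigma$ coincides with this hyperplane near $x$. Being closed, $\Sigma$ is therefore a locally finite union of disjoint hyperplanes, which we call the \emph{folds}.

The closures of the components of $\HH^d\setminus\Sigma$ are the \emph{pieces}. A piece $X$ is convex, and $\partial X$ is a union of folds. It is tiled by translates of a single run, and it is preserved by the reflections in those facets of these translates that do not lie in $\Sigma$.

\subsection{Folding}

\begin{lem}\label{fold}
There is a continuous map $f\colon\HH^d\to\HH^d$ such that:
\begin{enumerate}
\item $f\circ\gamma=\gamma^\sigma\circ f$ for all $\gamma\in\Gamma$;
\item on each piece $X$, the map $f$ agrees with an isometry $f_X$ of $\HH^d$;
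\item if $X,X'$ share a fold and $\rho$ is the reflection in it, then $f_{X'}=f_X\circ\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\Gamma$-translates of the blocks of $L$ tile $\HH^d$. If $gP_i$ is a block of $L$ and $\gamma\in\Gamma$, give the tile $\gamma gP_i$ the label $(\gamma g,i)$. Across a facet of a tile $(g,i)$ lies the tile $(g,3-i)$ if that facet is in a fold. Otherwise the neighboring tile is $(gs,i)$, where $s$ is the reflection in the corresponding facet of $P_i$.

On the tile $(g,i)$, let $f$ be the isometry
\[
f_{g,i}=g^\sigma r_i\,g^{-1}.
\]
By Lemma \ref{conj} we have $s^\sigma=r_isr_i$, so $f_{gs,i}=f_{g,i}$. Hence all tiles in a piece carry the same isometry, which gives (2). The identity $f_{g,1}=f_{g,2}\circ grg^{-1}$ gives (3), and shows that the definitions agree along the folds. Finally, $f_{\gamma g,i}\circ\gamma=\gamma^\sigma\circ f_{g,i}$ gives (1).
\end{proof}

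\begin{lem}\label{traces}
Let $\gamma\in\Gamma$ be loxodromic.
\begin{enumerate}
\item If $\gamma$ preserves a piece, then $\tr\gamma^n\in k$ for all $n$.
\item If the axis of $\gamma$ crosses a fold, then $\ell(\gamma^\sigma)<\ell(\gamma)$, and $\tr\gamma^n\notin k$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma X=X$, then $\gamma^\sigma=f_X\gamma f_X^{-1}$ by Lemma \ref{fold}. So $\sigma$ fixes $\tr\gamma^n$, which proves (1).

For (2), take a point $x\notin\Sigma$ on the axis. The segment $[x,\gamma x]$ has length $\ell(\gamma)$ and crosses a fold. Its image under $f$ is a path of the same length from $f(x)$ to $\gamma^\sigma f(x)$. This path has a corner at the crossing, by Lemma \ref{fold}(3). Therefore
\[
\ell(\gamma^\sigma)\leq\dist\bigl(f(x),\gamma^\sigma f(x)\bigr)<\ell(\gamma).
\]
By \eqref{growth}, we get $\sigma(\tr\gamma^n)=\tr(\gamma^\sigma)^n<\tr\gamma^n$ for all large $n$.
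\end{proof}

\subsection{Recovering the folds}

\begin{lem}\label{cross}
Every hyperplane $Y$ that is not a fold is crossed by the axis of a loxodromic element of $\Gamma$ that preserves a piece.
\end{lem}

\begin{proof}
The hyperplane $Y$ meets the interior of some piece $X$. Let $v$ be a unit normal to $Y$, and put $h(x)=(x,v)$.

We first check that $h$ is unbounded above on $X$. Along any geodesic we have $h''=h$, so if $h$ is positive at a point, then it increases to $+\infty$ in one of the two directions. Start at a point of $X$ where $h>0$ and follow such a direction. Either we never leave $X$, or we reach a fold in $\partial X$ at a point where $h>0$, and can start again along a geodesic in that fold. Likewise, $h$ is unbounded below on $X$.

Let $Q$ be the run whose translates tile $X$, and let $v_1,\dots,v_p$ be unit normals to its facets other than the seams. These vectors span $\RR^{d,1}$. Indeed, if a seam of $Q$ has normal $e$, then the normals to the adjacent facets already span $e^\perp$. If all $v_j$ were in $e^\perp$, then $Q$ could have no second seam, and would contain a ray orthogonal to the first, contrary to compactness. It follows that there is a constant $C>0$ with
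\[
|(x,y)|\leq C\max_j|(v_j,y)|\qquad\text{for all }x\in Q,\ y\in\RR^{d,1}.
\]

Since $Q$ has finite diameter, there is a translate $\gamma Q\subset X$ on which $h>C$. Taking $y=\gamma^{-1}v$, we find $|(\gamma v_j,v)|>1$ for some $j$. So the hyperplane normal to $\gamma v_j$ is at positive distance from $Y$, on the side $h>0$. The reflection in it belongs to $\Gamma$ and preserves $X$. In the same way we find such a hyperplane on the side $h<0$. The product of the two reflections preserves $X$ and is a translation along the common perpendicular of the two hyperplanes, which crosses $Y$.
\end{proof}

\begin{prop}\label{invariant}
If two garlands are commensurable, then some isometry of $\HH^d$ carries the folds of one onto the folds of the other.
\end{prop}

\begin{proof}
Call a geodesic \emph{rational} if it is the axis of a loxodromic element of $\Gamma$ all of whose powers have trace in $k$. By Lemmas \ref{traces} and \ref{cross}, the folds are exactly the hyperplanes that no rational geodesic crosses. An element has the same axis as its positive powers, so the set of rational geodesics is unchanged when $\Gamma$ is replaced by a subgroup of finite index. Since traces are invariant under conjugation, the proposition follows.
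\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Define the \emph{depth} of a piece $X$ to be $\sup_{x\in X}\dist(x,\partial X)$. Suppose that $X$ is tiled by translates of the run $Q$. The quotient map $\HH^d\to L$ is $1$-Lipschitz and sends $\partial X$ to the seams of $Q$, so the depth of $X$ is the largest distance from a point of $Q$ to the seams of $Q$. We also call this finite number the depth of $Q$.

A run of depth $\delta$ lies in the $\delta$-neighborhood of at most two copies of $R$, so its volume is bounded in terms of $\delta$. Hence the depth of a run tends to infinity with its number of blocks.

Let $L_n$ be the garland made of one block of type $1$ followed by $n$ blocks of type $2$, glued alternately along copies of $R$ and $F_2$. The largest depth of a piece of $L_n$ is finite and tends to infinity with $n$. By Proposition \ref{invariant}, it takes the same value on commensurable garlands. So each commensurability class contains only finitely many of the $L_n$. \qed

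\subsection{Proof of Theorem \ref{count}}

For $d=4$, a run of either type with an even number of blocks can have a seam at both ends. Fix such a run $A$ of type $1$, and two such runs $B,B'$ of type $2$ with different depths. Fix also a run $E$ of type $2$ with a single seam, whose depth exceeds those of $A$, $B$, $B'$ and the one-block run $P_1$. For $C_1,\dots,C_n\in\{B,B'\}$, consider the garland with successive runs
\[
E,\ A,\ C_1,\ A,\ C_2,\ \dots,\ A,\ C_n,\ P_1,
\]
numbered from $0$ to $2n+1$.

The pieces coming from run $0$ are those of greatest depth. Adjacent pieces come from consecutive runs, and each piece from run $j\geq1$ is adjacent to one from run $j-1$. So the pieces from run $j$ are those that can be reached from a deepest piece by crossing $j$ folds and no fewer. The folds therefore determine the depth of each $C_j$, and hence $C_j$ itself. By Proposition \ref{invariant}, these $2^n$ garlands are pairwise incommensurable. Their volumes are at most $bn$ for some constant $b$, so any $c$ with $1<c<2^{1/b}$ will do. \qed

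\subsection{Proof of Theorem \ref{nonqa}}

We show that the group $\Gamma$ of a garland is never quasi-arithmetic. Put $\tau(g)=\tr\Ad g=\frac12\bigl((\tr g)^2-\tr g^2\bigr)$, so that $\sigma(\tau(g))=\tau(g^\sigma)$ for $g\in G$. The sequence $\tau(g^n)$ determines the spectral radius of $\Ad g$, which is $\exp\ell(g)$, and it is unbounded if $\ell(g)>0$.

Suppose that $\Gamma$ is quasi-arithmetic. By definition, a subgroup $\Gamma_0$ of finite index then lies in the $k'$-points of a form of $\Isom(\HH^d)$, over a totally real number field $k'\subset\RR$, that is compact at all other real places. So $\tau(\Gamma_0)\subset k'$, and every non-identity embedding of $k'$ maps $\tau(\Gamma_0)$ to a bounded set.

The proof of Lemma \ref{cross}, with $Y$ a fold and with $\HH^d$ and $L$ in place of $X$ and $Q$, gives a loxodromic $\gamma\in\Gamma$ whose axis crosses a fold. After taking a power, $\gamma\in\Gamma_0$. Since $\ell(\gamma^\sigma)<\ell(\gamma)$, the automorphism $\sigma$ moves some $\tau(\gamma^n)$. The restriction of $\sigma$ to $K\cap k'$ thus extends to a non-identity embedding of $k'$, and $\sigma(\tau(\Gamma_0))$ must be bounded. But by Lemma \ref{cross}, some loxodromic $\eta\in\Gamma_0$ preserves a piece. The numbers $\tau(\eta^n)$ are unbounded, and they are fixed by $\sigma$ by Lemma \ref{traces}(1). This is a contradiction. \qed

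\end{document}
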